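# CUBIC FORMS IN EIGHT VARIABLES AND RECURRENCE OF UNIPOTENT FLOWS

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
§1 Invariant theory of the form $F$
§2 Recurrence of unipotent flows
§3 Closed invariant sets of cubic forms
§4 The Oppenheim problem for the form $F$

## Introduction

This paper gives a short proof of Yukie's analogue of the Oppenheim conjecture for cubic forms in eight variables. The proof does not use Ratner's theorem.

A real form is called *rational* with respect to a lattice if some non-zero multiple of it has rational coefficients in a basis of that lattice. Otherwise it is called *irrational*. The model for the subject is the following theorem of Margulis [8], stated here in the version for primitive points due to Dani–Margulis [3].

**Theorem (0.1) (Margulis, Dani–Margulis)** *An irrational, indefinite, non-degenerate quadratic form in at least three variables maps the primitive integer points onto a dense subset of $\mathbb R$.*

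Yukie [11] found two families of cubic forms with the same property. Let $J=\mathrm{diag}(1,1,-1)$, $\eta_0=1$, $\eta_1=\sqrt{-1}$, and put

$$(0.2)\qquad\begin{gathered}W_0=\mathrm{sl}(3)_{\mathbb R},\qquad W_1=\{X\in \mathrm{sl}(3)_{\mathbb C}\mid J\,{}^t\overline X+XJ=0\},\\ Q_i(X)=\mathrm{tr}(X^2),\qquad F_i(X)=\eta_i\det X\qquad (X\in W_i).\end{gathered}$$

His main result [11, Theorem (5.2)] is as follows.

**Theorem (0.3) (Yukie)** *Suppose that $i\in\{0,1\}$, $g\in\mathrm{GL}(W_i)$, and $Q_i(gX)$ is irrational. Then $F_i(gX)$ maps the primitive integer points of $W_i$ onto a dense subset of $\mathbb R$.*

The proof in [11] determines an orbit closure in $\mathrm{SL}(8)_{\mathbb R}/\mathrm{SL}(8)_{\mathbb Z}$. It uses Ratner's theorem [9], a rationality theorem of Shah [10], computer calculations for the prehomogeneous vector space $\wedge^3\mathbb R^8$, and the list of all Lie algebras between $\mathrm{sl}(3)$ and $\mathrm{sl}(8)$. The method is set out in general form in [12]. Kim–Oh [6] recently proved density for the determinant on the full matrix space, again by combining Ratner's theorem with a description of the intermediate groups.

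We do not determine any orbit closure, and we need none of these ingredients. In particular, the density of the orbit [11, Theorem (5.1)] is neither used nor reproved. Besides Birkhoff's ergodic theorem and Mahler's compactness criterion, our only dynamical input is the non-divergence theorem of Dani [2], which sharpens a lemma of Margulis. We quote it in the form given in [7, (1.10)], where it is also proved.

**Theorem (0.4) (Dani)** *Let $\Delta\subset\mathbb R^n$ be a lattice, $\{v_t\}\subset \mathrm{SL}(n)_{\mathbb R}$ a unipotent one-parameter subgroup, and $c>0$. There is an $\epsilon>0$ such that, for every $T>0$, the set of $t\in[0,T]$ for which $v_t\Delta$ has a non-zero vector of norm less than $\epsilon$ has measure at most $cT$.*

This theorem holds for every lattice and involves no irrationality condition. Its proof is elementary, and it is one of the preliminaries to Ratner's orbit closure theorem.

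From now on we fix $i$ and write $W,Q,F,\eta$ for $W_i,Q_i,F_i,\eta_i$. We prove the following statement.

**Theorem (4.1)** *Let $\Lambda\subset W$ be a lattice. If $Q$ or $F$ is irrational with respect to $\Lambda$, the values of $F$ at the primitive vectors of $\Lambda$ are dense in $\mathbb R$.*

Theorem (0.3) follows by taking for $\Lambda$ the image under $g$ of the lattice of integer points.

The plan is as follows. The cubic forms whose values at primitive vectors miss a given open interval make up a closed set $B$, invariant under $\mathrm{SL}(8)_{\mathbb Z}$. If $F\in B$ is irrational, we find a polynomial curve in $B$. Along this curve the value at some primitive vector $v$ changes sign. The values at $\pm v$ then cover $\mathbb R$, which is absurd.

Obtaining a curve from the polynomial divergence of unipotent orbits is the idea of Margulis [8]. The closest earlier arguments are his and those of Dani–Margulis [3], [4] for ternary quadratic forms. They work with minimal sets, and must treat separately the nearby orbits which do not diverge. We avoid this by looking at a point where the local linear span of $B$ has the largest dimension, a device we have not seen elsewhere. Lemma (2.3) is a variant of Borel's density theorem, and its proof follows the recurrence approach of Furstenberg [5] and Dani [1]. The use of automorphisms of $\mathbb C$ in Proposition (3.4) is taken from [11, §5].

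## §1 Invariant theory of the form $F$

Fix a lattice $\Lambda\subset W$, to which all rationality statements refer. Let $G=\mathrm{SL}(W)$, and let $\Gamma\subset G$ be the stabilizer of $\Lambda$. The group $G$ acts on the space $S$ of real cubic forms on $W$ by $(gP)(X)=P(g^{-1}X)$. We denote this representation by $\rho$, and fix a norm on $S$. A basis of $\Lambda$ gives a basis of monomials for $S$, in which $\rho(\Gamma)$ consists of integer matrices.

The space $W$ is a real form of $\mathrm{sl}(3)_{\mathbb C}$. So it is a simple Lie algebra, and polynomials on $W$ extend uniquely to $\mathrm{sl}(3)_{\mathbb C}$. Let $H\subset G$ be the connected group with Lie algebra $\mathrm{ad}\,W$. It acts by conjugation of matrices and therefore fixes $F$. We will use three elements of $W$:

$$(1.1)\qquad N=\eta\begin{pmatrix}1&0&-1\\0&0&0\\1&0&-1\end{pmatrix},\qquad w=\eta\,\mathrm{diag}(1,-2,1),\qquad z=\eta\,\mathrm{diag}(0,1,-1).$$

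Put $u_t=\exp(t\,\mathrm{ad}N)$ and $U=\{u_t\mid t\in\mathbb R\}\subset H$. Since $N^2=0$ and $[N,w]=0$, the group $U$ is unipotent and fixes $w$.

**Lemma (1.2)** (1) *The conjugates of $U$ in $H$ generate $H$.*

(2) *A complex cubic form which is a common eigenvector of $H$ is a multiple of $F$.*

*Proof.* The orbit $HN$ spans a non-zero ideal of $W$, hence all of $W$. This gives (1).

By (1), $H$ is generated by unipotent elements, so a common eigenvector $P$ is fixed by $H$. Then $P$ is annihilated by $\mathrm{ad}\,W$ and by its complexification. So $P$ is invariant under conjugation by $\mathrm{SL}(3)_{\mathbb C}$. Its restriction to the matrices $\mathrm{diag}(x_1,x_2,x_3)$ with $x_1+x_2+x_3=0$ is a symmetric cubic form, hence a multiple of $x_1x_2x_3$. Diagonalizable matrices are dense in $\mathrm{sl}(3)_{\mathbb C}$, and (2) follows. $\square$

**Lemma (1.3)** *If $F$ is rational, so is $Q$.*

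*Proof.* Let $d(X)$ be the Hessian determinant of $F$ in a basis of $\Lambda$. It is invariant under conjugation, and a complex change of basis multiplies it by a non-zero constant. On $\mathrm{sl}(3)_{\mathbb C}$ we have $\det X=\frac13\mathrm{tr}(X^3)$. So the second derivative of $F$ at $X$ is the quadratic form $Y\mapsto 2\eta\,\mathrm{tr}(XY^2)$. For $X=\mathrm{diag}(x_1,x_2,x_3)$ and $Y=(y_{jk})$, both of trace zero,

$$\mathrm{tr}(XY^2)=x_1y_{11}^2+x_2y_{22}^2+x_3(y_{11}+y_{22})^2-x_3y_{12}y_{21}-x_2y_{13}y_{31}-x_1y_{23}y_{32}.$$

Up to a non-zero constant, the discriminant of this form is

$$(x_1x_2+x_1x_3+x_2x_3)(x_1x_2x_3)^2=-\tfrac12 Q(X)(\det X)^2 .$$

By the density of diagonalizable matrices, $d=cQF^2$ with $c\ne0$. If $\lambda F$ has rational coefficients and $\lambda\neq0$, then so do its Hessian $\lambda^8d$ and the quotient $\lambda^8d/(\lambda F)^2=c\lambda^6Q$. $\square$

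**Lemma (1.4)** *Suppose $P\in S$, $P(w)=F(w)$ and $P\neq F$. Then every lattice in $W$ has a primitive vector $v$ with $P(v)F(v)<0$.*

*Proof.* The real multiples of the primitive vectors of a lattice are dense in $W$. So if the statement fails, $PF\geq0$ on $W$.

We have $F(z+tw)=t(1-2t)(t-1)$. Hence, for every $X\in W$ near $z$, the polynomial $t\mapsto F(X+tw)$ changes sign at three distinct points. Since $PF\ge0$, the polynomial $P(X+tw)$ vanishes at these points too. But $(P-F)(X+tw)$ has degree at most two in $t$, because $P(w)=F(w)$. So it is identically zero. Thus $P=F$ near $z$, and hence everywhere, contrary to the assumption. $\square$

## §2 Recurrence of unipotent flows

The map $\Gamma g\mapsto g^{-1}\Lambda$ identifies $\Gamma\backslash G$ with the space of lattices in $W$ having the same covolume as $\Lambda$. By Mahler's criterion, those with no non-zero vector of norm less than $\epsilon$ form a compact set. So Theorem (0.4) has the following consequence. For every $y\in\Gamma\backslash G$ and every unipotent one-parameter subgroup $\{v_t\}\subset G$, there is a compact set $K\subset\Gamma\backslash G$ such that

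$$(2.1)\qquad |\{t\in[0,T]\mid yv_t\in K\}|\geq T/2\quad\text{for all }T>0.$$

Our first lemma provides a point which returns near itself at nearly prescribed times.

**Lemma (2.2)** *Every non-empty closed $U$-invariant set $Y\subset\Gamma\backslash G$ contains a point $y$ with the following property. For any sequence $T_k\to\infty$, there are $t_k$ such that $t_k/T_k\to1$ and $yu_{t_k}\to y$.*

*Proof.* Take $y_0\in Y$, and let $\mu$ be a weak-$*$ limit point, as $T\to\infty$, of the averages $\frac1T\int_0^T\delta_{y_0u_t}\,dt$ of Dirac measures. It is a finite $U$-invariant measure on $Y$, and it is non-zero by (2.1).

Let $O$ run through a countable base of open sets, and put
$$\tau_O(y,T)=|\{t\in[0,T]\mid yu_t\in O\}|.$$
By Birkhoff's theorem, $\tau_O(y,T)/T$ converges almost everywhere to an invariant function $f_O(y)$, and $\int_Ef_O\,d\mu=\mu(O\cap E)$ for every measurable invariant set $E$. Taking $E=\{f_O=0\}$ shows that $f_O>0$ almost everywhere on $O$. So there is a point $y\in Y$ such that $f_O(y)$ exists and is positive for every basic $O$ containing $y$.

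For such $O$ and any $\epsilon>0$,
$$\tau_O(y,(1+\epsilon)T)-\tau_O(y,T)\sim\epsilon f_O(y)T\qquad(T\to\infty).$$
Hence for all large $k$ there is a $t\in[T_k,(1+\epsilon)T_k]$ with $yu_t\in O$. Letting $O$ shrink to $y$ and $\epsilon$ tend to $0$ slowly enough with $k$, we obtain the $t_k$. $\square$

For a subgroup $\Gamma'\subset\Gamma$, let $A(\Gamma')\subset\mathrm{End}(S)$ be the real linear span of $\rho(\Gamma')$. It is an algebra containing the identity.

**Lemma (2.3)** *Let $\{v_t\}\subset G$ be a unipotent one-parameter subgroup. Suppose that $\gamma_kv_{t_k}$ converges in $G$ for some $\gamma_k\in\Gamma'$ and $t_k\to\infty$. Then $\rho(v_t)\in A(\Gamma')$ for all $t$.*

*Proof.* The additive group generated by $\rho(\Gamma')$ consists of integer matrices, so it is a lattice in $A(\Gamma')$. Let $a_1,\dots,a_r$ be a basis of this lattice, and put
$$p(g)=a_1\rho(g)\wedge\cdots\wedge a_r\rho(g)\in\wedge^r\mathrm{End}(S)\qquad(g\in G).$$
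For $\gamma\in\Gamma'$, the elements $a_j\rho(\gamma)$ form another basis of the same lattice. Therefore $p(\gamma g)=\pm p(g)$.

It follows that the polynomial map $t\mapsto p(v_t)$ is bounded along the sequence $t_k$, and so it is constant. The equality $p(v_t)=p(1)\neq0$ implies $A(\Gamma')\rho(v_t)=A(\Gamma')$. In particular $\rho(v_t)\in A(\Gamma')$. $\square$

## §3 Closed invariant sets of cubic forms

In this section $B\subset S$ is any closed $\Gamma$-invariant set containing $F$. For $P\in B$, consider the linear spans of the sets $B\cap O$, where $O$ is an open neighborhood of $P$. They decrease as $O$ shrinks. Since $\dim S<\infty$, one of them is contained in all the others.

**Definition (3.1)** *We denote this smallest span by $V(P)$. We let $m$ be the maximum of $\dim V(gF)$ over all $g\in G$ with $gF\in B$, and put*
$$D=\{g\in G\mid gF\in B,\ \dim V(gF)=m\}.$$
*For $g\in D$, we let $\Gamma_g=\{\gamma\in\Gamma\mid\gamma V(gF)=V(gF)\}$.*

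The definition gives at once

$$(3.2)\qquad P\in V(P),\qquad V(\gamma P)=\gamma V(P)\ \text{ for }\gamma\in\Gamma,\qquad V(P')\subset V(P)\ \text{ for }P'\in B\text{ near }P.$$

The set $D$ is non-empty and satisfies $\Gamma DH=D$.

**Lemma (3.3)** *The set $D$ is closed, and $\rho(gHg^{-1})\subset A(\Gamma_g)$ for every $g\in D$.*

*Proof.* Suppose $g_k\in D$ and $g_k\to g'$ in $G$. Then $g'F\in B$, and $V(g_kF)\subset V(g'F)$ for large $k$ by (3.2). The maximality of $m$ forces $V(g_kF)=V(g'F)$ for large $k$. In particular $g'\in D$.

Now let $g\in D$, and let $\{v_t\}$ be a conjugate of $U$ in $H$. By (2.1), there are $t_k\to\infty$ and $\gamma_k\in\Gamma$ such that the elements $g_k=\gamma_kgv_{t_k}$ of $D$ converge in $G$. By the first paragraph, the space $V(g_kF)=\gamma_kV(gF)$ is eventually independent of $k$. After dropping finitely many terms, we thus have $\gamma_1^{-1}\gamma_k\in\Gamma_g$ for all $k$.

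The sequence $(\gamma_1^{-1}\gamma_k)(gv_{t_k}g^{-1})=\gamma_1^{-1}g_kg^{-1}$ converges. So Lemma (2.3) gives $\rho(gv_tg^{-1})\in A(\Gamma_g)$ for all $t$. Since $A(\Gamma_g)$ is an algebra, Lemma (1.2)(1) completes the proof. $\square$

**Proposition (3.4)** *If $F$ is irrational, then $m\geq2$.*

*Proof.* Suppose $m=1$. Then the identity $e$ belongs to $D$ and $V(F)=\mathbb RF$. Let $P$ be a multiple of $F$ having one coefficient equal to $1$. It is a common eigenvector of the integer matrices $\rho(\Gamma_e)$. The same is then true of the form $P^\sigma$ obtained by applying any field automorphism $\sigma$ of $\mathbb C$ to the coefficients.

By Lemma (3.3), $P^\sigma$ is a common eigenvector of $H$. By Lemma (1.2)(2) it is a multiple of $P$, and the normalization gives $P^\sigma=P$. The fixed field of $\mathrm{Aut}(\mathbb C)$ is $\mathbb Q$, so $F$ is rational. $\square$

**Proposition (3.5)** *If $F$ is irrational, there exist $g\in G$ and a polynomial map $s\mapsto R_s$ from $\mathbb R$ to $S$ such that*

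(1) *$R_0=F$, $R_1\neq F$, and $R_1(w)=F(w)$,*

(2) *$gR_s\in B$ for all $s>0$.*

*Proof.* Apply Lemma (2.2) to $Y=\Gamma\backslash D$, and write the resulting point as $\Gamma g$ with $g\in D$. By Lemma (3.3), the space $V=g^{-1}V(gF)$ is $H$-invariant. If $U$ acted trivially on $V$, so would all its conjugates in $H$. Lemma (1.2) would then give $V\subset\mathbb RF$, contradicting Proposition (3.4). So $U$ acts non-trivially on $V$.

For every neighborhood $O$ of $F$, the span of $g^{-1}B\cap O$ contains $V$. Hence there is a sequence $P_k\to F$ such that $gP_k\in B$ and no $P_k$ is fixed by $U$.

The maps $t\mapsto u_{-t}P_k$ are non-constant polynomial maps of bounded degree. Let $T_k$ be the least $t>0$ for which $\|u_{-t}P_k-P_k\|=1$. Since $P_k\to F$ and $U$ fixes $F$, we have $T_k\to\infty$. The polynomial maps
$$s\mapsto R_{k,s}=u_{-sT_k}P_k$$
are uniformly bounded on $[0,1]$. Passing to a subsequence, we may assume that their coefficients converge to those of a polynomial map $s\mapsto R_s$. Then $R_0=F$ and $\|R_1-F\|=1$. As $U$ fixes $w$, we also have $R_1(w)=\lim P_k(w)=F(w)$. This proves (1).

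Fix $s>0$. The property in Lemma (2.2), applied to the sequence $sT_k$, gives $s_k\to s$ and $\gamma_k\in\Gamma$ with $\gamma_kgu_{s_kT_k}\to g$. Therefore
$$\gamma_kgP_k=(\gamma_kgu_{s_kT_k})R_{k,s_k}\longrightarrow gR_s .$$
The left side lies in the closed set $B$, and (2) follows. $\square$

## §4 The Oppenheim problem for the form $F$

We can now prove the theorem stated in the introduction, and with it Theorem (0.3).

**Theorem (4.1)** *Let $\Lambda\subset W$ be a lattice. If $Q$ or $F$ is irrational with respect to $\Lambda$, the values of $F$ at the primitive vectors of $\Lambda$ are dense in $\mathbb R$.*

*Proof.* By Lemma (1.3), $F$ is irrational in either case. Suppose that its values at primitive vectors miss a non-empty open interval $I$. Then
$$B=\{P\in S\mid P(v)\notin I\text{ for all primitive }v\in\Lambda\}$$
is closed and $\Gamma$-invariant, and it contains $F$. Take $g$ and $R_s$ as in Proposition (3.5). For $s>0$, the form $R_s$ takes no value in $I$ at a primitive vector of $g^{-1}\Lambda$.

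By Lemma (1.4), there is a primitive vector $v\in g^{-1}\Lambda$ with $R_1(v)R_0(v)<0$. So the real polynomial $f(s)=R_s(v)$ is non-constant and has a zero in $(0,1)$. Consequently $|f(s)|$ takes every non-negative value for $s>0$. The vector $-v$ is also primitive, and $R_s(-v)=-f(s)$. Thus the numbers $R_s(\pm v)$ with $s>0$ cover $\mathbb R$. One of them lies in $I$, which is a contradiction. $\square$

**Remark (4.2)** A rational form has a discrete set of values on $\Lambda$. So the irrationality of $F$ is necessary as well as sufficient for density. This condition covers cases outside Theorem (0.3). For example, let $i=0$, and let $g$ multiply the $(1,2)$-entry of $X$ by an irrational number $a$ and the $(2,1)$-entry by $a^{-1}$, leaving the other entries unchanged. Then $Q_0(gX)=Q_0(X)$ is rational, while $F_0(gX)$ is irrational.
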